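\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sfera}{\mathbb{S}}
\newcommand{\gener}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{A Liouville theorem beyond the Serrin exponent\\ for anisotropic fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation $-\gener u=u^p$ has no bounded positive solution on $\R$ if
$1<p\le 1+4(\sqrt2-1)\alpha d^{-1}\exp(-11d^{-3/4})$. Here $\gener$ is any anisotropic fractional Laplacian of order $\alpha\in[1,2)$, and its L\'evy measure may be singular. For large $d$ this covers more than four fifths of the Sobolev subcritical range, while the Serrin exponent gives one half. The proof rests on a Bochner-type inequality for the one-dimensional stable process.
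\end{abstract}

\section{Introduction}\label{s:i}

Fix an integer $d\ge2$ and a number $\alpha\in(0,2)$. Let $\nu$ be the L\'evy measure of a nondegenerate symmetric $\alpha$-stable semigroup on $\R$ (see Section~\ref{s:p}). The corresponding anisotropic fractional Laplacian is
$$
\gener\varphi(x)=\lim_{\epsilon\to0^+}\int_{|z|>\epsilon}\big(\varphi(x+z)-\varphi(x)\big)\,\nu(dz).
$$
Our subject is the Lane--Emden equation
\begin{equation}\label{LE}
-\gener u=u^p\quad\text{on }\R,\qquad p>1,
\end{equation}
understood in the sense of distributions. It includes the integral equation $u=V*u^p$ for bounded $u\ge0$, where $V$ is the potential kernel of the semigroup. Two numbers are attached to (\ref{LE}), the Serrin exponent and the Sobolev exponent:
$$
p_0=\frac d{d-\alpha}=1+\frac{\alpha}{d-\alpha},\qquad
p_1=\frac{d+\alpha}{d-\alpha}=1+\frac{2\alpha}{d-\alpha}.
$$
For the isotropic operator there are no positive solutions when $p<p_1$. For general $\nu$, the published nonexistence results known to us end at $p_0$. We put
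$$
\lambda=4(\sqrt2-1)=1.656\ldots
$$
Our main result needs no density, upper bound or lower bound for $\nu$.

\begin{theorem}\label{t:main}
Let $1\le\alpha<2$ and let $p>1$ satisfy
\begin{equation}\label{crit}
\frac{4d(p-1)}{(p+1)^2}\,
\exp\left((p-1)\sqrt{\frac1\alpha\Big(6+16\sqrt{\frac{2p-1}{p-1}}\,\Big)}\,\right)<\lambda\alpha .
\end{equation}
Then every bounded nonnegative solution of (\ref{LE}) vanishes. Condition (\ref{crit}) holds whenever
\begin{equation}\label{simple}
1<p\le 1+\frac{\lambda\alpha}{d}\exp\big(-11\,d^{-3/4}\big).
\end{equation}
If $d\ge25$, then it also holds on an open interval containing $(1,p_0]$.
\end{theorem}

As $d\to\infty$, the interval $(1,p_0]$ takes up one half of $(1,p_1)$, and the interval (\ref{simple}) takes up the fraction $\lambda/2=0.828\ldots$ The theorem falls short of the full range $p<p_1$, which we have not been able to decide. It also says nothing about $\alpha<1$.

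The constant $\lambda$ comes from an inequality on the real line. Let $\nu_0(dr)=\frac12|r|^{-1-\alpha}dr$. We call $v$ {\it admissible} if $v\in H^2(\RR)$, $v>0$ and $(v')^2/v\in L^2(\RR)$. For such $v$ we let
\begin{gather*}
M(v)=\int v^2\,ds,\qquad F(v)=\int (v')^2\,ds,\\
E(v)=\frac12\iint\big(v(s+r)-v(s)\big)^2\,\nu_0(dr)\,ds,\\
D(v)=\frac12\iint v(s)v(s+r)\Big(\frac{v'(s+r)}{v(s+r)}-\frac{v'(s)}{v(s)}\Big)^2\,\nu_0(dr)\,ds .
\end{gather*}

\begin{theorem}\label{t:line}
If $1\le\alpha<2$ and $v$ is admissible, then
\begin{equation}\label{bochner}
D(v)\,M(v)\ge\lambda\alpha\,E(v)\,F(v).
\end{equation}
\end{theorem}

For $v(s)=e^{-s^2/2}$ one finds $D=\alpha E$ and $M=2F$. Thus $\lambda$ cannot be replaced by a number greater than $2$, which is the value corresponding to $p_1$.

As usual, a Liouville theorem gives a priori bounds.

\begin{corollary}\label{c:apriori}
Let $\alpha$ and $p$ be as in Theorem~\ref{t:main}. Let $f$ be continuous on $[0,\infty)$, with $f(s)/s^p\to1$ as $s\to\infty$. Then the bounded nonnegative solutions of $-\gener u=f(u)$ on $\R$ have a common upper bound.
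\end{corollary}

We now describe the background. For the Laplacian, nonexistence below the Sobolev exponent is the theorem of Gidas and Spruck \cite{GS}. For $\Delta^{\alpha/2}$ it follows from the Kelvin transform and the method of moving planes or spheres, see \cite{CLO,Li,CLL}. Recent work settles the corresponding questions for systems \cite{OA,MW} and, by continuous Steiner symmetrization, for the fractional $p$-Laplacian \cite{WX}. All these results concern rotation invariant operators. The conclusion is sensitive to the operator: it fails for the lattice Laplacian \cite{GN}.

A general stable operator has no Kelvin transform and need not commute with any reflection in a hyperplane. Its potential kernel may be infinite in some directions, and Harnack's inequality may fail \cite{BS0,BS}. The linear regularity theory is nevertheless well developed. Sztonyk \cite{Sz} obtained the regularity of $V$ and of harmonic functions under a dimension condition on $\nu$, and Ros-Oton and Serra \cite{RS} proved H\"older estimates for all $\nu$. For the nonlinear problem, the closest results are those of Birindelli, Du and Galise \cite{BDG} and of Kim and Lee \cite{KL}. They exclude positive supersolutions for $p\le p_0$, for wide classes of absolutely continuous kernels. Already for $\Delta^{\alpha/2}$ there are positive supersolutions when $p>p_0$, so to pass this exponent one has to use the equation itself.

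We use the equation by differentiating it, which is the idea behind the integral estimates of \cite{GS}. The derivatives of $\log u$ are eigenfunctions of the ground state transform of $\gener$. Heuristically, this bounds the integral over all directions of the quotients $D/F$ by $d(p-1)u^{p-1}$. The equation says that the integral of the quotients $E/M$ is $u^{p-1}$. Then (\ref{bochner}) forces $d(p-1)\ge\lambda\alpha$. To make this precise we localize both in space and in the value of $\log u$. The second localization produces the exponential factor in (\ref{crit}).

The ground state representation (see, e.g., \cite{FLS}) and the extension of Molchanov--Ostrovskii and Caffarelli--Silvestre \cite{MO,CS} are standard tools. The second order analogue of (\ref{bochner}) is the Cauchy--Schwarz step in Villani's proof of the concavity of entropy power \cite{Vi}. Obstacles to arguments of this kind for fractional operators are discussed in \cite{DZ}.

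Section~\ref{s:p} fixes the notation. In Section~\ref{s:d} we bound the logarithmic derivatives of solutions, using the decomposition of the semigroup from \cite{Sz}. Theorem~\ref{t:line} is proved in Section~\ref{s:l}, the only place where $\alpha\ge1$ is needed. Section~\ref{s:e} treats the linearized equation. Section~\ref{s:m} contains the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:apriori}.

\section{Preliminaries}\label{s:p}

Let $\sfera$ be the unit sphere of $\R$. Let $\mu$ be a finite symmetric measure on $\sfera$ which is not carried by a proper linear subspace. For $\theta\in\sfera$ we write $\nu_\theta$ for the image of $\nu_0$ under $r\mapsto r\theta$, and we set
$$
\nu=\int_\sfera\nu_\theta\,\mu(d\theta).
$$
The semigroup generated by $\gener$ acts by convolution, $P_tf=k_t*f$. The densities are continuous and strictly positive, and $k_t(x)=t^{-d/\alpha}k_1(t^{-1/\alpha}x)$; see \cite[Section 2]{Sz}.

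Let $\bar\nu$ be the restriction of $\nu$ to $\{|z|\ge1\}$. Separating large and small jumps gives $k_t=\tilde k_t*\bar P_t$, where $\bar P_t$ is a probability measure and $\tilde k_t$ is a probability density. By \cite[Lemma 1]{Sz}, $\tilde k_t$ is a Schwartz function.

Suppose that $u$ and $f$ are bounded and $-\gener u=f$ in the sense of distributions. Since $\gener$ maps $W^{2,1}$ boundedly into $L^1$, we may test the equation with $P_s\varphi$, $\varphi\in C_c^\infty(\R)$. Integration in $s$ gives
\begin{equation}\label{duhamel}
u=P_tu+\int_0^tP_sf\,ds,\qquad t>0 .
\end{equation}
We have $\nabla k_t\in L^1$, and the last term is at most $t\|f\|_\infty$. Hence $u$ has a version whose modulus of continuity is controlled by $\|u\|_\infty+\|f\|_\infty$, and we always use this version. If $u\ge0$ is a bounded solution of (\ref{LE}) and $u\not\equiv0$, then
\begin{equation}\label{excessive}
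u\ge P_tu>0,\qquad t>0.
\end{equation}

In integrals over pairs $(x,z)$ we abbreviate $f=f(x)$ and $f^*=f(x+z)$. We write
$$
\langle\Phi\rangle_\theta=\frac12\iint\Phi\,\nu_\theta(dz)\,dx,\qquad
\langle\Phi\rangle=\frac12\iint\Phi\,\nu(dz)\,dx ,
$$
and $\E_\theta(f)=\langle(f-f^*)^2\rangle_\theta$, $\E(f)=\langle(f-f^*)^2\rangle$. If $U\in C_b^2(\R)$ and $\varphi\in W^{1,1}(\R)$, then
\begin{equation}\label{parts}
\langle(U-U^*)(\varphi-\varphi^*)\rangle=-\int\varphi\,\gener U\,dx .
\end{equation}
Indeed, the left side converges absolutely, and the identity follows by symmetrizing on $\{|z|>\epsilon\}$ and letting $\epsilon\to0$. For $U>0$ we have the algebraic identity
\begin{equation}\label{algebra}
(f-f^*)^2=UU^*\Big(\frac fU-\frac{f^*}{U^*}\Big)^2+(U-U^*)\Big(\frac{f^2}U-\frac{(f^*)^2}{U^*}\Big).
\end{equation}
If also $U\in C_b^2$, $f\in H^1$ and $f^2/U\in W^{1,1}$, we obtain the ground state representation
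\begin{equation}\label{gsr}
\E(f)=\Big\langle UU^*\Big(\frac fU-\frac{f^*}{U^*}\Big)^2\Big\rangle-\int\frac{\gener U}{U}\,f^2\,dx .
\end{equation}

Radial weights are not suitable for singular $\nu$, so we use
$$
\omega=\sum_{n=0}^\infty(2|\bar\nu|)^{-n}\,\bar\nu^{*n}*e^{-|\cdot|},\qquad \eta=\sqrt\omega ,
$$
where $|\bar\nu|$ is the total mass of $\bar\nu$. The function $\omega$ is positive and integrable, and
\begin{equation}\label{weight}
\omega(x+z)\le e^{|z|}\omega(x),\qquad \bar\nu*\omega\le2|\bar\nu|\,\omega .
\end{equation}
We have $(\eta-\eta^*)^2\le|z|^2\omega$ for $|z|<1$, and $(\eta-\eta^*)^2\le\omega+\omega^*$ for all $z$. Therefore
\begin{equation}\label{carre}
\int\big(\eta(x+z)-\eta(x)\big)^2\,\nu(dz)\le c\,\omega(x),\qquad x\in\R .
\end{equation}

The letter $c$ stands for a positive constant which may vary between occurrences. Except in Section~\ref{s:d}, it never depends on the solution $u$.

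\section{Derivatives of solutions}\label{s:d}

The next lemma serves only to justify our later computations, so its constants are allowed to depend on $u$.

\begin{lemma}\label{l:der}
A bounded positive solution $u$ of (\ref{LE}) is smooth, and $|D^\beta u|\le c(\beta,u)\,u$ on $\R$ for every multiindex $\beta$.
\end{lemma}

\begin{proof}
Fix $t>0$ with $pt\|u\|_\infty^{p-1}\le1/2$, and let
$$
Tf=p\|u\|_\infty^{p-1}\int_0^tP_sf\,ds .
$$
Then $\|Tf\|_\infty\le\|f\|_\infty/2$, and $Tu\le u/2$ by (\ref{excessive}). By iteration,
\begin{equation}\label{iter}
w\in L^\infty,\quad |w|\le cu+T|w|\qquad\Longrightarrow\qquad |w|\le2cu .
\end{equation}

By scaling, $k_n(x)\ge cn^{-d/\alpha}$ for $|x|\le n^{1/\alpha}$. Hence $\sum_{n\ge1}n^{-2}k_n(x)\ge c(1+|x|)^{-d-2\alpha}$. The function $k=\sum_{n\ge1}n^{-2}k_n*\tilde k_t$ has a lower bound of the same form. Since $\tilde k_t$ is a Schwartz function, $|D^\beta\tilde k_t(x+h)|\le ck(x)$ for $|h|\le1$. Using (\ref{excessive}) we get
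\begin{equation}\label{Ptu}
|D^\beta P_tu(x+h)|\le c\,k*\bar P_t*u(x)=c\sum_{n\ge1}n^{-2}P_{n+t}u(x)\le cu(x),\qquad |h|\le1 .
\end{equation}

Let $0<|h|\le1$ and $w=(u(\cdot+h)-u)/|h|$. By (\ref{duhamel}) and (\ref{Ptu}), $|w|\le cu+T|w|$ with $c$ independent of $h$. So (\ref{iter}) gives $|\nabla u|\le cu$ almost everywhere. In particular $u(x+h)\le cu(x)$.

Assume now that $n\ge1$ and that the estimate holds for the weak derivatives of order at most $n$. For $|\beta|=n$ we have
$$
D^\beta(u^p)=pu^{p-1}D^\beta u+R_\beta,
$$
where $R_\beta$ involves only derivatives of order less than $n$, and $|\nabla R_\beta|\le cu^p\le cu$. Let $w$ be the difference quotient of $D^\beta u$ with step $h$. The difference quotient of $D^\beta(u^p)$ then differs from $pu^{p-1}w$ by at most $cu$. By (\ref{duhamel}), (\ref{excessive}) and (\ref{Ptu}), we again have $|w|\le cu+T|w|$. Now (\ref{iter}) gives the estimate of order $n+1$.
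\end{proof}

\section{Inequality on the line}\label{s:l}

In this section $1\le\alpha<2$ and $a=1-\alpha\le0$. We recall the following facts from \cite{CS}. The probability density
$$
K_y(s)=c\,y^\alpha(s^2+y^2)^{-(1+\alpha)/2},\qquad s\in\RR,\ y>0,
$$
has characteristic function $\varphi(|\xi|y)$, where $\varphi(z)$ is a multiple of $z^{\alpha/2}$ times the Macdonald function of order $\alpha/2$. The function $\varphi$ is positive and decreasing, $\varphi(0)=1$, and
\begin{equation}\label{ode}
(z^a\varphi')'=z^a\varphi,\qquad z>0 .
\end{equation}
Both $\varphi$ and $\varphi'$ decay exponentially. The function $-z^a\varphi'(z)$ decreases from a finite limit $b>0$ at the origin to $0$ at infinity.

\begin{lemma}\label{l:bessel}
Let $j=(-z\varphi'/\varphi)'$. Then $0\le j\le1$, and
\begin{equation}\label{tail}
2\int_z^\infty w^a\varphi(w)^2\,dw=z^a\varphi(z)^2j(z),\qquad 2\int_0^\infty w^a\varphi(w)^2\,dw=\alpha b .
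\end{equation}
\end{lemma}

\begin{proof}
By (\ref{ode}),
$$
z^a\varphi^2j=-\alpha z^a\varphi\varphi'-z^{1+a}\big(\varphi^2-(\varphi')^2\big).
$$
This expression tends to $\alpha b$ at the origin and to $0$ at infinity. Again by (\ref{ode}),
\begin{align*}
(z^a\varphi\varphi')'&=z^a\big(\varphi^2+(\varphi')^2\big),\\
\big(z^{1+a}(\varphi^2-(\varphi')^2)\big)'&=z^a\big((2-\alpha)\varphi^2-\alpha(\varphi')^2\big).
\end{align*}
Thus $(z^a\varphi^2j)'=-2z^a\varphi^2$. This proves (\ref{tail}), and $j\ge0$ follows.

Put $\chi=z^{a/2}\varphi$. Since $a\le0$,
$$
\chi''=\Big(1+\frac{a(a-2)}{4z^2}\Big)\chi\ge\chi .
$$
So $e^{-z}(\chi'+\chi)$ is nondecreasing. It tends to $0$ at infinity, whence $\chi\le-\chi'$. Consequently $2\int_z^\infty\chi^2\le\chi(z)^2$, which by (\ref{tail}) means $j\le1$.
\end{proof}

We use the unitary Fourier transform and define $\kappa>0$ by $E(v)=\kappa\int|\xi|^\alpha|\hat v|^2d\xi$. For admissible $v$ we let
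$$
U(s,y)=K_y*v(s),\qquad G=U_s/U,\qquad R=U_y/U .
$$
Subscripts $s$ and $y$ on $U$ and $G$ denote partial derivatives, and $\nabla=(\partial_s,\partial_y)$.

\begin{lemma}\label{l:ext}
If $v$ is admissible, then
$$
\int_0^\infty\!\!\int_\RR y^aU^2|\nabla G|^2\,ds\,dy=\frac b\kappa\,D(v).
$$
\end{lemma}

\begin{proof}
Let $h=(v')^2/v$, and let $\mathcal L$ be the Fourier multiplier with symbol $|\xi|^\alpha$. We apply (\ref{algebra}) with $v'$ and $v$ in place of $f$ and $U$, integrate over $|r|>\epsilon$, and let $\epsilon\to0$. Since $v\in H^2$ and $h\in L^2$, we obtain
\begin{equation}\label{Dv}
D(v)=\kappa\int|\xi|^{2+\alpha}|\hat v|^2\,d\xi-\kappa\int h\,\mathcal Lv\,ds .
\end{equation}

With $H=U_s^2/U$ we have $U^2|\nabla G|^2=|\nabla U_s|^2-\nabla U\cdot\nabla H$. By (\ref{ode}), $\int_0^\infty z^a(\varphi^2+(\varphi')^2)\,dz=b$. Hence
$$
\iint y^a|\nabla U_s|^2\,ds\,dy=b\int|\xi|^{2+\alpha}|\hat v|^2\,d\xi .
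$$

Since $|K_y'|\le cK_y/y$, the function $G$ is bounded on every strip $\epsilon<y<1/\epsilon$. So $H=GU_s$ and $\nabla H=2G\nabla U_s-G^2\nabla U$ are square integrable there. As $\operatorname{div}(y^a\nabla U)=0$, the integral of $y^a\nabla U\cdot\nabla H$ over the strip equals
\begin{equation}\label{bdry}
\Big[\int y^aU_yH\,ds\Big]_{y=\epsilon}^{y=1/\epsilon}.
\end{equation}
In $L^2(ds)$, the function $-y^aU_y$ tends to $b\mathcal Lv$ as $y\to0$ and to $0$ as $y\to\infty$. By the Cauchy--Schwarz inequality, $0\le H\le K_y*h$, so $H$ is bounded in $L^2(ds)$. As $y\to0$, we have $H\to h$ pointwise and $K_y*h\to h$ in $L^2$, hence $H\to h$ in $L^2$. Thus (\ref{bdry}) tends to $b\int h\,\mathcal Lv\,ds$. Monotone convergence and (\ref{Dv}) finish the proof.
\end{proof}

We need Theorem~\ref{t:line} for many lines at once, each with its own scale. The theorem itself is the case of the next result in which $X$ is a single point and $\rho=1$.

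\begin{prop}\label{p:family}
Let $(X,\pi)$ be a $\sigma$-finite measure space and let $\rho>0$ be measurable on $X$. Let $v$ be a jointly measurable family of admissible functions indexed by $X$. Put
\begin{align*}
\mathbf M&=\int\rho^{2+\alpha}M(v)\,d\pi,&\mathbf F&=\int\rho^\alpha F(v)\,d\pi,\\
\mathbf E&=\int\rho^2E(v)\,d\pi,&\mathbf D&=\int D(v)\,d\pi .
\end{align*}
If $0<\mathbf M<\infty$ and $\mathbf F<\infty$, then $\mathbf D\mathbf M\ge\lambda\alpha\,\mathbf E\mathbf F$.
\end{prop}

\begin{proof}
Replacing $v(s)$ by $\rho^{(1+\alpha)/2}v(s/\rho)$ multiplies $M,F,E,D$ by $\rho^{2+\alpha},\rho^\alpha,\rho^2,1$, respectively. So we may assume that $\rho=1$. We may also assume that $\mathbf D<\infty$.

Let $\sigma$ be the image of the measure $|\hat v(\xi)|^2d\xi\,d\pi$ under the map to $|\xi|$. It is a measure on $(0,\infty)$ with mass $\mathbf M$ and second moment $\mathbf F$, and $\mathbf E=\kappa\int\xi^\alpha d\sigma<\infty$. For $y>0$ we define
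\begin{align*}
m(y)&=\iint U^2\,ds\,d\pi=\int\varphi(\xi y)^2\,\sigma(d\xi),\\
n(y)&=\iint U_s^2\,ds\,d\pi=\int\xi^2\varphi(\xi y)^2\,\sigma(d\xi),\\
f(y)&=\frac{n(y)}{m(y)},\qquad T(y)=2\int_y^\infty z^an(z)\,dz .
\end{align*}
These functions are continuously differentiable on $(0,\infty)$. We have $f(0+)=\mathbf F/\mathbf M$, and $f\le f(0+)$ by Chebyshev's integral inequality, since $\varphi$ is decreasing. By (\ref{tail}), $T(0+)=\alpha b\mathbf E/\kappa$, and $T$ vanishes at infinity. We shall estimate $-(fT)'$.

Fix $y$ such that $\Delta(y)=\iint U^2|\nabla G|^2ds\,d\pi$ is finite. By Lemma~\ref{l:ext}, this holds for almost every $y$. We take means and variances of $G$, $R$ and their derivatives with respect to the probability measure $U^2ds\,d\pi/m$. For functions of $\xi$ we use the probability measure $\varphi(\xi y)^2\sigma(d\xi)/m$. Both means are denoted by a bar. Thus $\overline{G^2}=\overline{\xi^2}=f$ and $m'=2m\overline R$.

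We have
$$
U^2G_s=UU_{ss}-U_s^2,\qquad U^2(GG_y-RG_s)=U_sU_{sy}-U_yU_{ss}.
$$
In the second formula the terms $U_s^2U_y/U$ have cancelled. Integration by parts in $s$ gives
$$
\overline{G_s}=-2f,\qquad \overline{GG_y}-\overline{RG_s}=n'/m .
$$
It follows that
$$
f'=n'/m-2f\overline R=\overline{GG_y}-\Cov(R,G_s).
$$
Let $W=\overline{G_y^2}+\Var G_s$. Then
\begin{equation}\label{fprime}
\Delta=m\,(4f^2+W),\qquad (f')^2\le(f+\Var R)\,W ,
\end{equation}
the inequality being that of Cauchy and Schwarz.

By Plancherel's theorem, $-R$ has the same first two moments as the function $\xi\mapsto-\xi\varphi'(\xi y)/\varphi(\xi y)$. The derivative of this function is $j(\xi y)\in[0,1]$. Therefore
$$
\Var R\le\Var\xi=f-\bar\xi^{\,2}.
$$
By Lemma~\ref{l:bessel} we also have
$$
T(y)=y^a\int\xi\,j(\xi y)\,\varphi(\xi y)^2\,\sigma(d\xi)\le y^am\,\bar\xi .
$$
Since $\bar\xi^{\,2}(2f-\bar\xi^{\,2})\le f^2$, these bounds and (\ref{fprime}) give $T|f'|\le y^amf\sqrt W$. Hence
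$$
-(fT)'=2y^amf^2-f'T\le y^am\big(2f^2+f\sqrt W\big).
$$
Finally, $\lambda^2=4(4-2\lambda)$, so
$$
4f^2+W-\lambda\big(2f^2+f\sqrt W\big)=\big(\sqrt W-\lambda f/2\big)^2\ge0 .
$$
We conclude that $-\lambda(fT)'\le y^a\Delta(y)$ almost everywhere. Integrating over $(0,\infty)$ and using Lemma~\ref{l:ext}, we get
$$
\lambda\,\frac{\mathbf F}{\mathbf M}\cdot\frac{\alpha b}\kappa\,\mathbf E\le\frac b\kappa\,\mathbf D ,
$$
as required.
\end{proof}

\section{Linearized equation}\label{s:e}

Let $u$ be a bounded positive solution of (\ref{LE}). For $e\in\R$ we put $g_e=\partial_eu/u$ and define the quadratic forms
$$
J(e)=\int\omega\,u^{p-1}(\partial_eu)^2\,dx,\qquad I(e)=\int\omega\,(\partial_eu)^2\,dx .
$$

It is convenient to orient each jump so that it starts where $u$ is larger. We let
$$
\Pi(dx,dz)=\big(\mathbf 1_{u>u^*}+\tfrac12\mathbf 1_{u=u^*}\big)\,dx\,\nu(dz),\qquad \ell=\log(u/u^*).
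$$
Then $\ell\ge0$ almost everywhere with respect to $\Pi$. If $\Phi\ge0$ is unchanged when $x$ and $x+z$ are exchanged, then $\langle\Phi\rangle=\int\Phi\,d\Pi$.

\begin{lemma}\label{l:lin}
For every $e\in\R$,
\begin{align}
\Big(\int\min(\omega,\omega^*)\,uu^*(g_e-g_e^*)^2\,d\Pi\Big)^{1/2}&\le\sqrt{(p-1)J(e)}+c\sqrt{I(e)},\label{lin1}\\
\Big(\int\omega\,uu^*\ell^2g_e^2\,d\Pi\Big)^{1/2}&\le2\sqrt{(2p-1)J(e)}+c\sqrt{I(e)}.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
Write $w=\partial_eu$ and $g=g_e$. By Lemma~\ref{l:der}, $w\in C_b^2$ and $-\gener w=pu^{p-1}w$. The same lemma and (\ref{weight}) justify each use of (\ref{parts}) and (\ref{gsr}) below. We have
$$
(\eta w-\eta^*w^*)^2=(w-w^*)(\omega w-\omega^*w^*)+ww^*(\eta-\eta^*)^2 .
$$
By (\ref{parts}), (\ref{carre}) and $2ww^*\le w^2+(w^*)^2$, this gives
\begin{equation}\label{energy}
\E(\eta w)\le pJ(e)+cI(e).
\end{equation}

We apply (\ref{gsr}) with $f=\eta w$ and $U=u$. Together with (\ref{energy}) it yields
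$$
\int uu^*(\eta g-\eta^*g^*)^2\,d\Pi\le(p-1)J(e)+cI(e).
$$
Next, $\eta^*(g-g^*)=(\eta g-\eta^*g^*)-(\eta-\eta^*)g$. Since $u^*\le u$ under $\Pi$, (\ref{carre}) shows that $\int uu^*(\eta-\eta^*)^2g^2\,d\Pi\le cI(e)$. The triangle inequality now gives (\ref{lin1}).

Let $r=u^*/u$. From $1-\sqrt r=\frac12(1-r)+\frac12(1-\sqrt r)^2$ we get
$$
-\frac{\gener\sqrt u}{\sqrt u}=\frac12u^{p-1}+\frac12\int(1-\sqrt r)^2\,\nu(dz).
$$
So (\ref{gsr}) with $U=\sqrt u$ and (\ref{energy}) imply
$$
\iint\omega\,w^2(1-\sqrt r)^2\,\nu(dz)\,dx\le(2p-1)J(e)+cI(e).
$$
For $0<r\le1$ we have $\sqrt r\,|\log\sqrt r|\le1-\sqrt r$, and so $uu^*\ell^2g^2\le4w^2(1-\sqrt r)^2$. This proves (\ref{lin2}).
\end{proof}

\section{Integral estimate}\label{s:m}

We write
$$
\varepsilon=p-1,\qquad \delta=2\varepsilon/\alpha,\qquad q=2+\varepsilon+\delta .
$$

\begin{prop}\label{p:univ}
Let $1\le\alpha<2$ and assume (\ref{crit}). There is $c=c(d,\alpha,\mu,p)$ such that
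$$
\int_{|x|<1}u^q\,dx\le c
$$
for every bounded positive solution $u$ of (\ref{LE}).
\end{prop}

\begin{proof}
Let
$$
\Lambda=3+8\sqrt{(2p-1)/\varepsilon},\qquad \tau=\frac{\varepsilon}{\sqrt{2\alpha\Lambda}},\qquad
A=\big(e^{3\tau/2}\sqrt\varepsilon+4\tau\sqrt{2p-1}\big)^2 .
$$
Then $A\le\varepsilon e^{\Lambda\tau}$ and $\Lambda\tau+\varepsilon^2/(2\alpha\tau)=\varepsilon\sqrt{2\Lambda/\alpha}$. By (\ref{crit}) we can fix $\gamma>1$ such that
\begin{equation}\label{gamma}
\gamma^4\,\frac{4Ad}{(p+1)^2}\,e^{\varepsilon^2/(2\alpha\tau)}<\lambda\alpha .
\end{equation}

{\it Localization.} Let $\psi(x)$ be the positive multiple of $\exp(-\sqrt{1+|x|^2/\vartheta^2})$ with $\int\psi^2=1$. We take $\vartheta$ so small that $\int e^{2|x|}\psi^2\,dx\le\gamma^2$. Then $\int e^{-|x|}\psi^2\,dx\ge1/\gamma$ by Jensen's inequality. The first and second derivatives of $\log\psi$ are bounded.

Let $\zeta(r)=(2\tau/\pi)^{1/4}e^{-\tau r^2}$, so that $\zeta^2$ is the centered normal density of variance $1/(4\tau)$. For real $w$ and $k$,
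\begin{align}
\int e^{km}\zeta(w-m)^2\,dm&=e^{kw+k^2/(8\tau)},\label{g1}\\
\int e^{km}\zeta(w-m)^2\big(1-2\tau(w-m)\big)^2\,dm&=e^{kw+k^2/(8\tau)}\big((1+k/2)^2+\tau\big).\label{g2}
\end{align}

For $x_0\in\R$ and $m\in\RR$ we define
$$
v(x)=v_{x_0,m}(x)=\psi(x-x_0)\,u(x)\,\zeta(\log u(x)-m).
$$
On the set of parameters we put
$$
d\pi=\omega(x_0)\,dx_0\,dm,\qquad \rho=(e^{\varepsilon m}+L)^{1/\alpha},
$$
where $L\ge1$ will be chosen independently of $u$. We note that
\begin{equation}\label{logv}
\partial_e\log v=\big(1-2\tau(\log u-m)\big)g_e+\partial_e\log\psi(x-x_0).
\end{equation}
By Lemma~\ref{l:der}, the functions $v$, $\nabla v$, $D^2v$ and $|\nabla v|^2/v$ are bounded by a multiple of $\psi(\cdot-x_0)$. Hence the restriction of $v$ to every line is admissible.

For $\theta\in\sfera$ we consider the nonnegative quadratic forms in $e$
\begin{align*}
Q_\theta(e)&=\int\big\langle vv^*(\partial_e\log v-(\partial_e\log v)^*)^2\big\rangle_\theta\,d\pi,\qquad Q(e)=\int_\sfera Q_\theta(e)\,\mu(d\theta),\\
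S(e)&=\int\rho^\alpha\int(\partial_ev)^2\,dx\,d\pi ,
\end{align*}
and the numbers
$$
N=\int\rho^{2+\alpha}\int v^2\,dx\,d\pi,\qquad B_\theta=\int\rho^2\,\E_\theta(v)\,d\pi,\qquad Y=\int\omega u^2\,dx .
$$
By (\ref{g1}), (\ref{g2}) and Lemma~\ref{l:der}, $S$ and $N$ are finite.

{\it Upper bound for $Q$.} We write $Q(e)$ as an integral with respect to $d\Pi\,d\pi$. By (\ref{weight}) and the Cauchy--Schwarz inequality,
$$
\int\omega(x_0)\psi(x-x_0)\psi(x+z-x_0)\,dx_0\le\omega(x)\int e^{|x'|}\psi(x')\psi(x'+z)\,dx'\le\gamma\,\omega(x).
$$
By symmetry the left side is at most $\gamma\min(\omega,\omega^*)$.

Put $r=\frac12(\log u+\log u^*)-m$. Then
$$
\zeta(\log u-m)\,\zeta(\log u^*-m)=e^{-\tau\ell^2/2}\zeta(r)^2 .
$$
By (\ref{logv}), $\partial_e\log v-(\partial_e\log v)^*$ differs by at most $c\min(1,|z|)|e|$ from
$$
Z=(1-2\tau r)(g_e-g_e^*)-\tau\ell(g_e+g_e^*)=(1+\tau\ell-2\tau r)(g_e-g_e^*)-2\tau\ell g_e .
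$$
For $\ell\ge0$,
$$
e^{-\tau\ell^2/2}\int\zeta(r)^2(1+\tau\ell-2\tau r)^2\,dr=e^{-\tau\ell^2/2}\big((1+\tau\ell)^2+\tau\big)\le e^{2\tau}+\tau\le e^{3\tau}.
$$
Therefore
$$
\Big(\int e^{-\tau\ell^2/2}\zeta(r)^2Z^2\,dr\Big)^{1/2}\le e^{3\tau/2}|g_e-g_e^*|+2\tau\ell|g_e| .
$$
Moreover $\int\omega uu^*\min(1,|z|^2)\,d\Pi\le cY$. The triangle inequality and Lemma~\ref{l:lin} give
$$
\sqrt{Q(e)}\le\sqrt{\gamma AJ(e)}+c\sqrt{I(e)+Y|e|^2}.
$$
Hence, with a constant $c_1$ independent of $L$ and $u$,
\begin{equation}\label{Qup}
Q(e)\le\gamma^2AJ(e)+c_1\big(I(e)+Y|e|^2\big).
\end{equation}

{\it Lower bound for $S$.} We have $\omega(x_0)\ge\omega(x)e^{-|x-x_0|}$. Since $\psi$ is radial, for every $t\in\RR$,
$$
\int e^{-|x'|}\big(t\psi(x')+\partial_e\psi(x')\big)^2\,dx'\ge t^2/\gamma+c_2|e|^2 ,
$$
where $c_2=\int e^{-|x'|}(\partial_1\psi)^2dx'>0$. We use this together with (\ref{logv}), and then apply (\ref{g2}) with $k=\varepsilon$ and $k=0$. We obtain
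$$
S(e)\ge\frac{(p+1)^2}{4\gamma}\,e^{\varepsilon^2/(8\tau)}J(e)+\frac L\gamma I(e)+c_2LY|e|^2 .
$$
In particular $S$ is positive definite. By (\ref{Qup}) we can choose $L$, independently of $u$, so that
$$
Q\le A_1S,\qquad\text{where}\quad A_1=\frac{4\gamma^3A}{(p+1)^2}\,e^{-\varepsilon^2/(8\tau)} .
$$
We identify quadratic forms with symmetric matrices. As $Q_\theta\ge0$, we have $Q_\theta(\theta)\le\tr(S^{-1}Q_\theta)\,S(\theta)$ for $\mu$-almost every $\theta$. Thus
\begin{equation}\label{trace}
\int_\sfera\frac{Q_\theta(\theta)}{S(\theta)}\,\mu(d\theta)\le\tr(S^{-1}Q)\le A_1d .
\end{equation}

{\it Conclusion.} Fix $\theta$. We apply Proposition~\ref{p:family} to the functions $s\mapsto v_{x_0,m}(x'+s\theta)$, indexed by $(x',x_0,m)$ with $x'\in\theta^\perp$, and to the measure $dx'\,d\pi$. By Fubini's theorem,
$$
\mathbf M=N,\qquad \mathbf F=S(\theta),\qquad \mathbf E=B_\theta,\qquad \mathbf D=Q_\theta(\theta).
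$$
So $\lambda\alpha B_\theta\le NQ_\theta(\theta)/S(\theta)$. By (\ref{trace}),
\begin{equation}\label{key}
\lambda\alpha\int_\sfera B_\theta\,\mu(d\theta)\le A_1d\,N .
\end{equation}

Let $\tilde\omega=\omega*\psi^2$, which is positive, continuous and integrable. Put
$$
\Xi=\int\tilde\omega\,u^q\,dx<\infty .
$$
By (\ref{gsr}) with $U=u$, we have $\E(v)\ge\int u^{p-1}v^2\,dx$. Since $\rho^2\ge e^{\delta m}$, (\ref{g1}) gives
$$
\int_\sfera B_\theta\,\mu(d\theta)\ge e^{\delta^2/(8\tau)}\,\Xi .
$$
On the other hand, $\rho^{2+\alpha}\le\gamma e^{(\varepsilon+\delta)m}+c$. So (\ref{g1}) and H\"older's inequality give
$$
N\le\gamma e^{(\varepsilon+\delta)^2/(8\tau)}\,\Xi+c\int\tilde\omega u^2\,dx\le\gamma e^{(\varepsilon+\delta)^2/(8\tau)}\,\Xi+c\,\Xi^{2/q}.
$$
We insert both bounds into (\ref{key}). Since $(\varepsilon+\delta)^2-\varepsilon^2-\delta^2=4\varepsilon^2/\alpha$, the result is
$$
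\lambda\alpha\,\Xi\le\gamma^4\,\frac{4Ad}{(p+1)^2}\,e^{\varepsilon^2/(2\alpha\tau)}\,\Xi+c\,\Xi^{2/q}.
$$
By (\ref{gamma}) and $q>2$, it follows that $\Xi\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Denote the argument of the exponential function in (\ref{crit}) by
$$
h(\varepsilon)=\varepsilon\,\alpha^{-1/2}\big(6+16\sqrt{2+1/\varepsilon}\big)^{1/2}.
$$
We have $h(\varepsilon)\ge\varepsilon$ and $(p+1)^2/4\le e^\varepsilon$. So (\ref{crit}) implies $d\varepsilon<\lambda\alpha<q\alpha$.

Suppose that $u\not\equiv0$ is a bounded nonnegative solution. By (\ref{excessive}) it is positive. For every $R>0$, the function $x\mapsto R^{\alpha/\varepsilon}u(Rx)$ is also a bounded positive solution. Proposition~\ref{p:univ} gives
$$
\int_{|x|<R}u^q\,dx\le c\,R^{\,d-q\alpha/\varepsilon}.
$$
The exponent of $R$ is negative, so letting $R\to\infty$ yields a contradiction.

It remains to check the two sufficient conditions. Assume (\ref{simple}). Then $\varepsilon\le1$, and so $6+16\sqrt{2+1/\varepsilon}\le36/\sqrt\varepsilon$. Hence
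$$
h(\varepsilon)\le6\alpha^{-1/2}\varepsilon^{3/4}\le6\lambda^{3/4}\alpha^{1/4}d^{-3/4}<11\,d^{-3/4},
$$
and (\ref{crit}) follows.

Finally, let $d\ge25$ and $p\le p_0$. Then $d\varepsilon\le\alpha p$, so $4d\varepsilon/(p+1)^2\le\alpha$. Since $h$ is increasing,
$$
h(\varepsilon)\le\frac{\big(6\alpha+16\sqrt{\alpha^2+\alpha d}\,\big)^{1/2}}{d-\alpha}\le\frac{(12+16\sqrt{54})^{1/2}}{23}<\frac12<\log\lambda .
$$
Thus (\ref{crit}) holds on $(1,p_0]$. By continuity it holds on a larger open interval.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:apriori}]
Suppose that $u_n$ are solutions with $M_n=\|u_n\|_\infty\to\infty$. Choose $x_n$ with $u_n(x_n)\ge M_n/2$, and put
$$
v_n(x)=M_n^{-1}u_n\big(x_n+M_n^{-(p-1)/\alpha}x\big).
$$
Then $0\le v_n\le1$, $v_n(0)\ge1/2$ and $-\gener v_n=M_n^{-p}f(M_nv_n)$. The right side differs from $v_n^p$ by a function which tends to $0$ uniformly. By (\ref{duhamel}) the functions $v_n$ are equicontinuous, so a subsequence converges locally uniformly to some $v$. Since $\gener\varphi\in L^1$ for $\varphi\in C_c^\infty(\R)$, the limit solves (\ref{LE}). But $v(0)\ge1/2$, contrary to Theorem~\ref{t:main}.
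\end{proof}

\begin{thebibliography}{99}
\bibitem{BDG} I. Birindelli, L. Du, G. Galise, {\it Liouville results for semilinear integral equations with conical diffusion}, arXiv preprint.
\bibitem{BS0} K. Bogdan, P. Sztonyk, {\it Harnack's inequality for stable L\'evy processes}, Potential Anal. 22 (2005), 133--150.
\bibitem{BS} K. Bogdan, P. Sztonyk, {\it Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian}, Studia Math. 181 (2007), 101--123.
\bibitem{CS} L. Caffarelli, L. Silvestre, {\it An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.
\bibitem{CLL} W. Chen, C. Li, Y. Li, {\it A direct method of moving planes for the fractional Laplacian}, Adv. Math. 308 (2017), 404--437.
\bibitem{CLO} W. Chen, C. Li, B. Ou, {\it Qualitative properties of solutions for an integral equation}, Discrete Contin. Dyn. Syst. 12 (2005), 347--354.
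\bibitem{DZ} J. Dolbeault, A. Zhang, {\it Flows and functional inequalities for fractional operators}, arXiv:1611.09597.
\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, {\it Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. 21 (2008), 925--950.
\bibitem{GN} N. Garay, J. Novoa, {\it Failure of the subcritical Liouville property for the Lane--Emden equation on $\mathbb Z^d$}, arXiv:2612.03397.
\bibitem{GS} B. Gidas, J. Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.
\bibitem{KL} T. Kim, T. Lee, {\it Liouville theorems for nonlocal Lane--Emden inequalities with degenerate kernels}, arXiv:2602.13822.
\bibitem{Li} Y. Y. Li, {\it Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.
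\bibitem{MW} L. Mei, J. Wei, {\it A proof of the fractional Lane--Emden conjecture}, arXiv:2610.10188.
\bibitem{MO} S. A. Molchanov, E. Ostrovskii, {\it Symmetric stable processes as traces of degenerate diffusion processes}, Theory Probab. Appl. 14 (1969), 128--131.
\bibitem{OA} OpenAI, {\it The subcritical H\'enon--Lane--Emden conjecture}, preprint, September 2026.
\bibitem{RS} X. Ros-Oton, J. Serra, {\it Regularity theory for general stable operators}, J. Differential Equations 260 (2016), 8675--8715.
\bibitem{Sz} P. Sztonyk, {\it Regularity of harmonic functions for anisotropic fractional Laplacian}, arXiv:0706.0413.
\bibitem{Vi} C. Villani, {\it A short proof of the ``concavity of entropy power''}, IEEE Trans. Inform. Theory 46 (2000), 1695--1696.
\bibitem{WX} Z. Wang, J. Xie, {\it A Liouville theorem for the subcritical Lane--Emden equation with the fractional $p$-Laplacian}, arXiv:2612.19813.
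\end{thebibliography}

\end{document}
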